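\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\End{\operatorname{End}}
\newcommand\re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\hyp[3]{{}_2F_1\left(\begin{smallmatrix}#1\\#2\end{smallmatrix};#3\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Spherical functions as Poisson integrals]{Matrix valued spherical
functions on the three dimensional hyperbolic space\\ as Poisson integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gr\"unbaum, Pacharoni and Tirao that
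expresses all irreducible spherical functions of $(\SL(2,\CC),\SU(2))$, of
any type, through Hahn polynomials and Gauss' functions ${}_2F_1$. Divided by
a holomorphic representation, a spherical function is the Poisson integral
of a diagonal matrix. One Euler integral gives its entries, and one first
derivative gives the bidiagonal eigenvalue problem that the matrix must
solve. No differential equation is solved, and all values of the spectral
parameter are treated at once.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $K$ be a compact subgroup of a locally compact unimodular group $G$,
with Haar measure $d\kappa$ of mass one. Let $\delta\in\hat K$, and let
$\chi_\delta$ be its character multiplied by its degree. A spherical function
of type $\delta$ is a continuous map $\Phi$ from $G$ to the endomorphisms of
a finite dimensional complex vector space, with $\Phi(e)=I$ and
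$$\Phi(x)\Phi(y)=\int_K\chi_\delta(\kappa^{-1})\Phi(x\kappa y)\,d\kappa,
\qquad x,y\in G.$$
It is irreducible if the operators $\Phi(g)$ have no common nontrivial
invariant subspace.

From now on $G=\SL(2,\CC)$ and $K=\SU(2)$, so that $G/K$ is the three
dimensional hyperbolic space. Fix $\ell\in\ZZ_{\ge0}$ and let $(V,\pi)$ be
the $\ell$-th symmetric power of $\CC^2$. This is a holomorphic
representation of $G$, and its restriction to $K$ is the type $\ell$. By the
general theory of \cite{T} and \cite{GV}, the irreducible spherical
functions of type $\ell$ are, up to equivalence, exactly the real analytic
functions $\Phi:G\to\End(V)$ such that
\begin{enumerate}
\item[i)] $\Phi(e)=I$ and $\Phi(\kappa g\kappa')=\pi(\kappa)\Phi(g)\pi(\kappa')$
for $\kappa,\kappa'\in K$, $g\in G$;
\item[ii)] $\Phi$ is an eigenfunction of the holomorphic and antiholomorphic
Casimir operators $\Omega$ and $\overline\Omega$.
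\end{enumerate}
Gr\"unbaum, Pacharoni and Tirao start from this characterization and
determine all such $\Phi$ in \cite[Theorem 6.8]{GPT}. Following them, put
$$H(g)=\Phi(g)\pi(g)^{-1},\qquad H(t)=H(g_t),\qquad
g_t=\diag(t^{-1/4},t^{1/4}).$$
Since $G=\bigcup_{0<t\le1}Kg_tK$, the matrices $H(t)$ determine $\Phi$. They
are diagonal in a weight basis. The theorem says that if $4p(p-1)$ is the
eigenvalue of $\overline\Omega$, then
$$H(t)=\sum_{j=0}^\ell a_j\,t^p(1-t)^j\,\hyp{j+1,\;j+2p}{2j+2}{1-t}\,u_j .$$
Here the entries of $u_j$ are values of Hahn polynomials, and the $a_j$ come
from an eigenvector of an explicit bidiagonal matrix $L$. The full statement
is Theorem \ref{main} below. Remark \ref{compare} compares it with the
printed one and corrects two constants there.

The paper is arranged as follows. Section \ref{prelim} fixes notation and
identifies the $u_j$ as zero weight vectors in $\End(V)$. In Section
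\ref{reduction} condition ii) becomes a pair of equations $DH=\lambda H$,
$EH=\mu H$. In Section \ref{secD} we attach a Poisson integral $H_T$ to every
diagonal matrix $T$, evaluate it, and show by counting dimensions that these
are all the equivariant solutions of the first equation. In Section
\ref{secDE} we show that $EH_T=H_{LT}$, and the theorem follows. Section
\ref{examples} contains examples.

The proof in \cite{GPT} computes the radial parts of $D$ and $E$ and solves
the resulting uncoupled system for $D$ on $0<t<1$. It then selects the
solutions regular at $t=1$ and recovers $L$ from their asymptotics at $t=0$.
Integer values of $2p$, the line $\re(2p)=1$ and the point $2p=1$ each need
their own argument. The later treatment of the three dimensional sphere in
\cite{PTZ} also goes through radial parts, and the formula of \cite{GPT} is
used in \cite[\S9.2]{FNO}. Our simplification is to write $E$ with
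\emph{right} invariant vector fields. It then has constant matrix
coefficients and passes under the Poisson integral, where it is computed at
a single point. Radial parts, singular solutions, asymptotics and the case
distinctions all disappear. Apart from the characterization above we quote
only textbook facts about $\mathfrak{sl}_2$, spherical harmonics and
classical special functions, and we use no result proved in \cite{GPT}.

Several ingredients are borrowed. The passage from $\Phi$ to $H$, the
operators $D$ and $E$, and the matrices $U$ and $L$ are due to \cite{GPT}.
That Poisson integrals of spherical harmonics are hypergeometric, and span
the $K$-finite eigenfunctions of the Laplacian, goes back to Helgason
\cite{He}; we prove the case we need. Homogeneous functions on $\CC^2$ are
the model for the principal series used in \cite{GGV}. Closest in spirit is
the work of D\'iaz Mart\'in and Levstein \cite{DL} on the Euclidean motion
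group of $\RR^3$. It contains the count of equivariant harmonic polynomials
used in Lemma \ref{dim}, and a flat analogue of our integral, which is due to
Ricci and Samanta \cite{RS}.

\section{Preliminaries}\label{prelim}

Let
$$X_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
X_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},$$
and let $A_0,A_+,A_-$ be their images under the derivative $\dot\pi$. In the
usual basis $v_0,\dots,v_\ell$ of $V$,
$$A_0v_i=(\ell-2i)v_i,\qquad A_+v_i=(\ell-i+1)v_{i-1},\qquad
A_-v_i=(i+1)v_{i+1},$$
with $v_{-1}=v_{\ell+1}=0$, and $A_0^2+2A_+A_-+2A_-A_+=\ell(\ell+2)I$. We
identify a diagonal matrix $T$ with the column vector $(T_0,\dots,T_\ell)$ of
its entries. The diagonal matrices are those that commute with $\pi(M)$,
where $M$ is the diagonal subgroup of $K$. For such $T$,
\begin{equation}\label{comm}
\begin{split}
[A_-,T]A_+v_i&=i(\ell-i+1)(T_{i-1}-T_i)v_i,\\
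A_+[A_-,T]v_i&=(i+1)(\ell-i)(T_i-T_{i+1})v_i.
\end{split}
\end{equation}

For a smooth function $F$ on $G$ and $X\in\mathfrak{sl}(2,\CC)$ put
$$\partial_XF(g)=\frac{\partial}{\partial z}F(e^{zX}g)\Big|_{z=0},
\qquad z\in\CC,$$
and write $\partial_0,\partial_\pm$ when $X=X_0,X_\pm$. Then
$$\Omega=\partial_0^2+2\partial_+\partial_-+2\partial_-\partial_+
=\partial_{\sigma_1}^2+\partial_{\sigma_2}^2+\partial_{\sigma_3}^2,$$
where $\sigma_1=X_++X_-$, $\sigma_2=i(X_--X_+)$, $\sigma_3=X_0$ are the Pauli
matrices. Using $\partial/\partial\bar z$ instead gives $\overline\Omega$.
Both operators are bi-invariant, so they may also be computed with
$ge^{z\sigma_a}$ in place of $e^{z\sigma_a}g$. They are normalized as in
\cite{GPT}.

Under conjugation by $K$ the Clebsch--Gordan rule gives
\begin{equation}\label{CG}
\End(V)=Y_0\oplus\dots\oplus Y_\ell,
\end{equation}
with $Y_j$ irreducible of dimension $2j+1$ and Casimir eigenvalue $4j(j+1)$.
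Let $U=(u_{i,j})_{0\le i,j\le\ell}$ be the matrix of Hahn polynomials
$$u_{i,j}={}_3F_2\left(\begin{smallmatrix}-j,\;-i,\;j+1\\1,\;-\ell
\end{smallmatrix};1\right),$$
and regard its columns $u_0,\dots,u_\ell$ as diagonal matrices; thus $u_0=I$.
Let $P_j$ be the Legendre polynomial of degree $j$.

\begin{lem}\label{hahn}
The $u_j$ form a basis of the diagonal matrices. For $\kappa\in K$ the
diagonal part of $\pi(\kappa)u_j\pi(\kappa)^{-1}$ is
$P_j(2|\kappa_{11}|^2-1)\,u_j$.
\end{lem}

\begin{proof}
The Casimir element of the conjugation action sends a diagonal matrix $T$ to
$4[A_+,[A_-,T]]$. By \eqref{comm} it multiplies $T$ by $4j(j+1)$ exactly when
$$(i+1)(\ell-i)(T_{i+1}-T_i)+i(\ell-i+1)(T_{i-1}-T_i)=-j(j+1)T_i$$
for all $i$. This is the difference equation of the Hahn polynomials
\cite[(9.5.5)]{KLS}, which $T_i=u_{i,j}$ satisfies. As $u_{0,j}=1$, the
matrix $u_j$ spans the line of $M$-fixed vectors in $Y_j$, and the first
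assertion follows. Taking the diagonal part means averaging over $M$. So the
diagonal part in question is $u_j$ times the zonal spherical function of
degree $j$ of the sphere $K/M$, which is $P_j(2|\kappa_{11}|^2-1)$
\cite[Ch.~III]{V}.
\end{proof}

\section{Reduction to $G/K$}\label{reduction}

Call $F:G\to\End(V)$ \emph{equivariant} if
$F(\kappa g)=\pi(\kappa)F(g)\pi(\kappa)^{-1}$ for all $\kappa\in K$. Since
$\pi$ is holomorphic and $\partial_X\pi=\dot\pi(X)\pi$, the Leibniz rule
gives
\begin{equation}\label{leibniz}
\overline\Omega(F\pi)=(\overline\Omega F)\pi,\qquad
\Omega(F\pi)=\bigl(\Omega F+EF+\ell(\ell+2)F\bigr)\pi,
\end{equation}
where
\begin{equation}\label{E}
EF=2(\partial_0F)A_0+4(\partial_+F)A_-+4(\partial_-F)A_+ .
\end{equation}
By \eqref{E}, the operator $E$ commutes with right translations. By
\eqref{leibniz} and the left invariance of $\Omega$, it preserves
equivariance.

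Suppose that $H$ is right $K$-invariant. Then $H(ge^{z\sigma_a})$ depends
only on $\re z$, because $e^{is\sigma_a}\in K$ for real $s$. Hence $\Omega$
and $\overline\Omega$ induce the same operator $D$ on $G/K$, namely
\begin{equation}\label{D}
DH(g)=\frac14\sum_{a=1}^3\frac{d^2}{ds^2}H(ge^{s\sigma_a})\Big|_{s=0}.
\end{equation}
For $\lambda\in\CC$ let $W_\lambda$ be the space of real analytic,
equivariant, right $K$-invariant functions $H:G\to\End(V)$ with
$DH=\lambda H$. In view of \eqref{leibniz}, conditions i) and ii) take the
following form.

\begin{prop}\label{red}
The function $\Phi=H\pi$ is spherical of type $\ell$ if and only if
$H\in W_\lambda$, $EH=\mu H$ and $H(e)=I$, for some $\lambda,\mu\in\CC$. In
that case $\overline\Omega\Phi=\lambda\Phi$ and
$\Omega\Phi=(\lambda+\mu+\ell(\ell+2))\Phi$.
\end{prop}

\section{Eigenfunctions of $D$}\label{secD}

\begin{lem}\label{dim}
$\dim W_\lambda\le\ell+1$.
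\end{lem}

\begin{proof}
Use the coordinates $x\mapsto\exp(\sum x_a\sigma_a)K$, $x\in\RR^3$, on $G/K$.
In them $K$ acts by rotations, and by \eqref{D} the second order operator
$4D$ agrees at the origin with the Euclidean Laplacian $\Delta$. Let
$0\ne H\in W_\lambda$, and let $Q$, of degree $j$, be the lowest nonzero
homogeneous term of its Taylor series at the origin. The terms of degree
$j-2$ in $DH=\lambda H$ give $\Delta Q=0$. So $Q$ is an equivariant
$\End(V)$-valued harmonic polynomial of degree $j$.

The scalar harmonic polynomials of degree $j$ form the irreducible $K$-module
of dimension $2j+1$. By \eqref{CG} and Schur's lemma, $j\le\ell$ and $Q$ is
determined by $j$ up to a scalar. Thus the filtration of $W_\lambda$ by order
of vanishing at the origin has at most $\ell+1$ nonzero quotients, each of
dimension one.
\end{proof}

Every $\lambda\in\CC$ can be written as
$$\lambda=4p(p-1),\qquad\re(2p)\ge1,$$
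and we fix such a $p$. The inequality will be used only through the fact that
$(2p)_j=2p(2p+1)\cdots(2p+j-1)$ is never zero.

Let $\varepsilon=(1,0)\in\CC^2$. Each $\xi\ne0$ in $\CC^2$ is uniquely
$\rho\,\kappa\varepsilon$ with $\rho>0$ and $\kappa\in K$. For a diagonal
matrix $T$ put
$$F_T(\rho\,\kappa\varepsilon)=\rho^{4p-4}\,\pi(\kappa)T\pi(\kappa)^{-1}.$$
Since $T$ commutes with $\pi(M)$, this real analytic function satisfies
\begin{equation}\label{hom}
F(c\,\xi)=|c|^{4p-4}F(\xi),\qquad
F(\kappa\xi)=\pi(\kappa)F(\xi)\pi(\kappa)^{-1}
\end{equation}
for $c\in\CC^\times$ and $\kappa\in K$. We view functions of $\xi$ as
functions on $G$ by setting $\xi=g\varepsilon$. The \emph{Poisson integral}
of $T$ is
$$H_T(g)=\int_KF_T(g\kappa\varepsilon)\,d\kappa .$$

\begin{prop}\label{poisson}
The map $T\mapsto H_T$ is an isomorphism from the diagonal matrices onto
$W_\lambda$. For $0<t\le1$,
\begin{equation}\label{formula}
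\begin{split}
H_{u_j}(g_t)&=t^p\int_0^1\frac{P_j(2x-1)}{(1-(1-t)x)^{2p}}\,dx\;\,u_j\\
&=\frac{(2p)_j}{(j+1)_{j+1}}\;t^p(1-t)^j\,
\hyp{j+1,\;j+2p}{2j+2}{1-t}\,u_j .
\end{split}
\end{equation}
\end{prop}

\begin{proof}
On functions of $\xi$ we have
$$\partial_0=\xi_1\frac{\partial}{\partial\xi_1}
-\xi_2\frac{\partial}{\partial\xi_2},\qquad
\partial_+=\xi_2\frac{\partial}{\partial\xi_1},\qquad
\partial_-=\xi_1\frac{\partial}{\partial\xi_2}.$$
Hence $\Omega=\theta(\theta+2)$, where
$\theta=\xi_1\,\partial/\partial\xi_1+\xi_2\,\partial/\partial\xi_2$. By
\eqref{hom}, $\theta F_T=(2p-2)F_T$, so $\Omega F_T=\lambda F_T$. Averaging
over right translations by $K$ gives $H_T\in W_\lambda$.

As $M$ commutes with $g_t$, the matrix $H_{u_j}(g_t)$ is diagonal. We may
therefore replace the integrand by its diagonal part, given by Lemma
\ref{hahn}. The variable $y=|\kappa_{11}|^2$ is uniformly distributed on
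$[0,1]$, and $\xi=g_t\kappa\varepsilon$ satisfies
$$\|\xi\|^2=t^{-1/2}\bigl(y+t(1-y)\bigr),\qquad
x:=\frac{|\xi_1|^2}{\|\xi\|^2}=\frac y{y+t(1-y)}.$$
Thus $H_{u_j}(g_t)=\int_0^1\|\xi\|^{4p-4}P_j(2x-1)\,dy\;u_j$. With $w=1-t$ we
have $\|\xi\|^2=t^{1/2}(1-wx)^{-1}$ and $dy=t(1-wx)^{-2}dx$, which gives the
first line of \eqref{formula}.

Now insert Rodrigues' formula
$P_j(2x-1)=\frac{(-1)^j}{j!}\frac{d^j}{dx^j}\bigl(x^j(1-x)^j\bigr)$ and
integrate by parts $j$ times. The integral over $x$ becomes
$$\frac{(2p)_j\,w^j}{j!}\int_0^1\frac{x^j(1-x)^j}{(1-wx)^{2p+j}}\,dx
=\frac{(2p)_j\,j!}{(2j+1)!}\,w^j\,\hyp{j+1,\;j+2p}{2j+2}{w},$$
by Euler's integral \cite[Theorem 2.2.1]{AAR}. This is the second line.

Since $(2p)_j\ne0$ and the $u_j$ are linearly independent, \eqref{formula}
shows that $H_{u_0},\dots,H_{u_\ell}$ are linearly independent. By Lemma
\ref{dim} they form a basis of $W_\lambda$.
\end{proof}

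\section{Eigenfunctions of $D$ and $E$}\label{secDE}

Let $L$ be the lower bidiagonal matrix, called $L(1-p)$ in \cite{GPT}, which
acts on $T=(T_0,\dots,T_\ell)$ by
$$(LT)_i=4i(\ell-i+1)(T_{i-1}-T_i)-4(1-p)(\ell-2i)T_i .$$

\begin{prop}\label{intertwine}
$EH_T=H_{LT}$ for every diagonal matrix $T$.
\end{prop}

\begin{proof}
As $E$ commutes with right translations, it suffices to prove that
$EF_T=F_{LT}$. The function $EF_T$ again satisfies \eqref{hom}, because the
vector fields $\partial_X$ commute with $\xi\mapsto c\,\xi$ and $E$ preserves
equivariance. So we need only compare the values at $\varepsilon$.

From $e^{zX_0}\varepsilon=e^z\varepsilon$ and
$e^{zX_+}\varepsilon=\varepsilon$ we get
$\partial_0F_T(\varepsilon)=(2p-2)T$ and $\partial_+F_T(\varepsilon)=0$.
Next, $e^{zX_-}\varepsilon=(1,z)=\rho\,\kappa\varepsilon$ with
$$\rho=1+O(|z|^2),\qquad
\kappa=\frac1\rho\begin{pmatrix}1&-\bar z\\z&1\end{pmatrix}
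=I+zX_--\bar zX_++O(|z|^2),$$
so that $\partial_-F_T(\varepsilon)=[A_-,T]$. By \eqref{E} and \eqref{comm},
\[EF_T(\varepsilon)=-4(1-p)\,TA_0+4[A_-,T]A_+=LT.\qedhere\]
\end{proof}

\begin{lem}\label{eigen}
The eigenvalues of $L$ are
$$\mu_k=-4p(\ell-2k)-4k(\ell-k+1),\qquad 0\le k\le\ell.$$
For each $k$ there is exactly one $T=T^{(k)}$ with $LT=\mu_kT$ and
$\tr T=\ell+1$, namely
\begin{equation}\label{Tk}
T^{(k)}_{\ell-n}=(\ell+1)\,\frac{(\ell-k+1)_k}{(2p)_k}\cdot
\frac{(-k)_n\,(2p+k-\ell-1)_n}{(-\ell)_n\;n!},\qquad 0\le n\le\ell.
\end{equation}
\end{lem}

\begin{proof}
The matrix $L$ is triangular, with diagonal entry $\mu_n$ in row $\ell-n$.
Since $\mu_k-\mu_n=4(k-n)(2p+k+n-\ell-1)$, this row of $LT=\mu_kT$ reads
$$(\ell-n)(n+1)\,T_{\ell-n-1}=(k-n)(2p+k+n-\ell-1)\,T_{\ell-n}.$$
The equations with $n<\ell$ say that $T_{\ell-n}$ is $T_\ell$ times the last
fraction in \eqref{Tk}. The equation with $n=\ell$ then holds, because
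$k=\ell$ or $T_0=0$. By the Chu--Vandermonde sum
\cite[Corollary 2.2.3]{AAR},
$$\tr T=T_\ell\;\hyp{-k,\;2p+k-\ell-1}{-\ell}{1}
=T_\ell\,\frac{(1-2p-k)_k}{(-\ell)_k}
=T_\ell\,\frac{(2p)_k}{(\ell-k+1)_k},$$
and the last factor is not zero.
\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{main}
Let $\lambda=4p(p-1)$ with $\re(2p)\ge1$. A function $H(t)$, $0<t<1$,
corresponds to an irreducible spherical function $\Phi$ of type $\ell$ with
$\overline\Omega\Phi=\lambda\Phi$ if and only if $H=U\check H$, where the
components of $\check H$ are
\begin{equation}\label{final}
\begin{split}
\check h_j(t)&=a_j\,t^{p}(1-t)^j\,\hyp{j+1,\;j+2p}{2j+2}{1-t}\\
&=a_j\,t^{1-p}(1-t)^j\,\hyp{j+1,\;j+2-2p}{2j+2}{1-t},
\qquad a_j=\alpha_j\,\frac{(2p)_j}{(j+1)_{j+1}},
\end{split}
\end{equation}
the vector $U(\alpha_0,\dots,\alpha_\ell)^{\mathsf t}$ is an eigenvector of
$L$ with eigenvalue $\mu_k$ for some $0\le k\le\ell$, and $a_0=1$.

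Each $k$ yields exactly one spherical function. Its eigenvector is $T^{(k)}$,
it is given on all of $G$ by $\Phi=H_{T^{(k)}}\,\pi$, and
$$\Omega\Phi=\bigl(\lambda+\mu_k+\ell(\ell+2)\bigr)\Phi.$$
Two indices $k,k'$ yield the same function if and only if $\mu_k=\mu_{k'}$.
\end{thm}

\begin{proof}
By Proposition \ref{poisson}, each $H\in W_\lambda$ is $H_T$ for a unique
$T=\sum_j\alpha_ju_j=U\alpha$, and then $H(t)=\sum_j\check h_j(t)u_j$ with
$\check h_j$ as in the first line of \eqref{final}. The second line is
Euler's transformation \cite[Theorem 2.2.5]{AAR}. By Proposition
\ref{intertwine}, $EH=\mu H$ if and only if $LT=\mu T$. Finally, $H(e)=a_0I$
by \eqref{formula} at $t=1$, while $\tr H(e)=\tr T$ by the definition of
$H_T$. So the conditions $H(e)=I$, $a_0=1$ and $\tr T=\ell+1$ are equivalent.
Proposition \ref{red} and Lemma \ref{eigen} now give all the assertions.
\end{proof}

\begin{remark}\label{compare}
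We refer to the arXiv version of \cite{GPT}. Its Theorem 6.8 uses the first
line of \eqref{final} when $2p\in\ZZ$ and $j\ge2p-1$, and the second line
otherwise. In the latter case its coefficient is
$\alpha_j(2p-1)_{j+1}/(j+1)_{j+1}$. This is ours after rescaling $\alpha$,
since $(2p-1)_{j+1}=(2p-1)(2p)_j$.

Two constants in the printed statement need correcting. First, for
$2p\in\ZZ$ and $j\ge2p-1$ the numerator is printed as $(1-2p)_{j+1}$, which
is zero. At $2p=1$ this is incompatible with $a_0=1$, and at $\ell=p=1$ it
would exclude the function \eqref{ex1} below. The coefficient in
\eqref{final} is valid in every case. Second, the two Casimir eigenvalues are
printed with $\lambda/4$ in place of $\lambda$; our values agree with
\cite[Remark 4.9]{GPT}.
\end{remark}

\section{Some examples}\label{examples}

By \eqref{formula}, the entries of $H(t)$ are elementary integrals:
$$h_i(t)=t^p\int_0^1\frac{\sum_ju_{i,j}\,\alpha_j\,P_j(2x-1)}
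{(1-(1-t)x)^{2p}}\,dx.$$
The logarithms that occur for certain integers $2p$ come from this integral
and need no separate treatment.

\medskip\noindent{\bf The case $\ell=0$.} Here $T=1$ and
$h_0(t)=(t^p-t^{1-p})/\bigl((2p-1)(t-1)\bigr)$. For $2p=1$ the integral
gives $\sqrt t\,\log t/(t-1)$.

\medskip\noindent{\bf The case $\ell=1$.} We have $u_1=(1,-1)$,
$T^{(0)}=(0,2)$ and $T^{(1)}=(2p-1,1)/p$. For $k=0$ this gives
$\alpha=(1,-1)$, and at $p=1$
\begin{equation}\label{ex1}
h_0(t)=-\frac{2t(\log t+1-t)}{(1-t)^2},\qquad
h_1(t)=\frac{2(t\log t+1-t)}{(1-t)^2}.
\end{equation}

\medskip\noindent{\bf The case $\ell=2$.} We have $u_1=(1,0,-1)$ and
$u_2=(1,-2,1)$. For $2p=1$ and $k=1$ we get $T^{(1)}=(0,-3,6)$ and
$\alpha=(1,-3,2)$, so
$$h_0(t)=6\sqrt t\int_0^1\frac{(1-x)(1-2x)}{1-(1-t)x}\,dx
=\frac{6t^{3/2}\bigl((t+1)\log t-2t+2\bigr)}{(t-1)^3}.$$

\medskip
These formulas agree with the ones listed in \cite[\S7]{GPT}.

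\end{document}
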